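# From Weyl group classes to unipotent classes in a disconnected group: a shorter proof

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be an affine algebraic group with reductive identity component $G^0$, and let $D$ be a component of $G$ containing unipotent elements. In [L2], Lusztig constructed a surjection $\Phi$ from the twisted conjugacy classes of the Weyl group to the unipotent classes in $D$ (Theorem 1.3 below). He had settled the case $D=G^0$ in [L1].

The proof in [L2], the only one I know, reduces to $D=G^0$ and four further cases. Twisted type $D_n$ is deduced from the symplectic group. Twisted type $A_n$ takes a long analysis of bilinear forms and flags. Twisted $E_6$ and triality take Malle's character values for disconnected finite groups, character tables of Hecke algebras, and a computer calculation.

Here these four cases are treated without that analysis, without characters and without a computer. Both classical cases follow from one embedding in a symplectic group (§4). Both exceptional cases follow from one geometric fact (2.5): for $w$ elliptic of minimal length, a class of codimension $l(w)$ in characteristic $0$ meets the Bruhat cell of $w$ if and only if its reduction does. This lets us start from a lift of $w$, whose centralizer is easy to find, and reach the required unipotent class by changing the characteristic.

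**0.2.** No result of [L2] is used. As in [L2], the theorem for $D=G^0$ is quoted and not reproved; its published proof uses a computer for the exceptional types. Also as in [L2], we quote Spaltenstein's classification of unipotent classes and their closures [Sp]. So the proof is not case-free.

The reductions in §1 are Lusztig's, in condensed form. Lemma 2.2 is a discrete version of the gradient flow of He and Nie [HN], and its condition (ii) is the affineness criterion of [DL, §9] (compare [OR], [H]). For points of the cell of an elliptic element of minimal length, the finiteness and transversality in 2.4 go back to [L1], [L3], [HL]; see also [Sev]. We need them at boundary points as well, and get them from Kempf's theory, used in the manner of [RR]. The proof of 2.5 adapts the usual proof of semistable reduction. Comparing classes across characteristics is the idea behind Lusztig's strata [L4]. Connected overgroups are used to study outer unipotent classes in [LLS], and for the orthogonal group in [L2].

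**0.3. Notation.** $Z(g)$ is the centralizer of $g$ in $G^0$, so $\dim Z(g)$ is the codimension of the class of $g$. The $d$-th cyclotomic polynomial is $\varphi_d$.

## Contents

1. The main result; statement and reductions.
2. Semistable elements.
3. The exceptional cases.
4. The classical cases.

## 1. The main result; statement and reductions

**1.1.** The ground field $k$ is algebraically closed of characteristic $p\ge0$. We take $G,D$ as in 0.1; thus the image of $D$ in $G/G^0$ is unipotent. Let $(W,S)$ be the Weyl group of $G^0$, with length function $l$. Let $\mathcal O_w$ be the set of pairs of Borel subgroups in relative position $w$. Conjugation by $D$ induces an automorphism $\epsilon$ of $(W,S)$.

An *$\epsilon$-class* $C$ is an orbit of the action $w\mapsto xw\epsilon(x)^{-1}$ of $W$ on itself, and $C_{\min}$ is its set of shortest elements. The class $C$ is *elliptic* if it meets no $W_J$ with $J=\epsilon(J)\ne S$. Equivalently, $w\epsilon$ fixes no nonzero vector of the reflection representation for $w\in C$ (see [HN, 4.1]).

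Let $\underline D$ be the set of unipotent $G^0$-classes in $D$, ordered by inclusion of closures. Let $\mathcal Z$ be the centre of $G^0$ and $\mathcal Z^D$ its subgroup centralizing $D$. The class of $g$ is *distinguished* if all tori of $Z(g)$ lie in $\mathcal Z^D$. Put
$$\Sigma_w=\{\gamma\in\underline D:\ (B,gBg^{-1})\in\mathcal O_w\text{ for some }g\in\gamma\text{ and some Borel subgroup }B\}.$$

**1.2.** We use two facts from [GKP], [HN, Theorem 3.1].

(i) Any $w\in C$ can be moved into $C_{\min}$ by steps $w\mapsto sw\epsilon(s)$, $s\in S$, which do not increase the length.

(ii) Any two elements of $C_{\min}$ are joined by a chain in $C_{\min}$ whose adjacent terms, suitably labelled $w,w'$, satisfy $xw=w'\epsilon(x)$ and $l(xw)=l(x)+l(w)$ for some $x\in W$.

These give:

(a) *$\Sigma_w$ is the same for all $w\in C_{\min}$.*

Take $w,w',x$ as in (ii) and $g\in D$. Let $Y_w$ be the variety of $B$ with $(B,gBg^{-1})\in\mathcal O_w$. Suppose first that $G^0$ is split over a finite field $F_q$ and that $g$ is defined over $F_q$. Then $|Y_w(F_q)|$ is the trace of $T_wg$ on functions on the rational flags, where $T_w$ is the Hecke operator. We have $T_x(T_wg)=(T_{w'}g)T_x$ with $T_x$ invertible, so $|Y_w(F_q)|=|Y_{w'}(F_q)|$. In general, spread $g$ out over a finitely generated ring. By Chevalley's constructibility theorem, $Y_w$ and $Y_{w'}$ are both empty or both nonempty. This proves (a).

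We write $\Sigma_C$ for the set in (a).

**Theorem 1.3** (Lusztig).

(a) *For every $\epsilon$-class $C$, the set $\Sigma_C$ has a least element $\Phi(C)$.*

(b) *$\Phi$ is injective on elliptic classes.*

(c) *$\Phi$ is onto $\underline D$.*

(d) *Every distinguished class in $\underline D$ is $\Phi(C)$ for some elliptic $C$.*

For $D=G^0$ this is [L1, 0.4, 0.6 and Addendum], completed in bad characteristic by [LX], [L5]. So we may assume $p>0$. By the *elliptic part* of the theorem we mean (a) for elliptic $C$, together with (b) and (d).

**1.4.** Let $\pi$ map $D$ to the automorphism group of the adjoint group $G_{ad}$ of $G^0$. Its image is a coset $G_{ad}\delta$, with $\delta$ a pinned automorphism of $p$-power order. The map $\pi$ is open onto this coset, and its fibres are the cosets of $\mathcal Z$.

(a) *$\pi$ induces an isomorphism of the posets of unipotent classes. It preserves distinguished classes and the sets $\Sigma_w$.*

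Unipotent elements have unipotent lifts, by Jordan decomposition. Let $g\in\gamma\in\underline D$. The abelian group $\mathcal Z$ is uniquely $p$-divisible and $g$ has $p$-power order. Hence $\mathcal Z=\mathcal Z^D\times\{zgz^{-1}g^{-1}:z\in\mathcal Z\}$. It follows that $\pi^{-1}\pi(\gamma)=\mathcal Z^D\gamma$, and the unipotent elements of this set form $\gamma$. It also follows that $Z(g)\to Z(\pi g)$ is onto with kernel $\mathcal Z^D$.

Let $q$ be the order of $g$. The product map $\mathcal Z^D\times\bar\gamma\to D$ is finite, because $(zh)^q=z^q$ for $z\in\mathcal Z^D$, $h\in\bar\gamma$. So the preimage of the closure of $\pi(\gamma)$ is $\mathcal Z^D\bar\gamma$, whose unipotent elements form $\bar\gamma$. Finally, $g$ and $\pi g$ act alike on Borel subgroups. This proves (a).

We may now assume that $G^0$ is adjoint and $D=G^0\delta$. Let $T\subset B=TU$ belong to the pinning and put $D_w=B\dot w\delta B$. Then $\Sigma_w$ consists of the unipotent classes which meet $D_w$.

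**1.5.** We show:

(a) *If the elliptic part holds for all $(G,D)$, then so does the theorem.*

Let $J=\epsilon(J)\subset S$, with standard Levi subgroup $L$. Let $C'$ be an elliptic $\epsilon$-class of $W_J$, and let $C\supset C'$ be its class in $W$. Every $C$ arises in this way: take $J$ minimal such that $C$ meets $W_J$.

Let $w\in C'_{\min}$. For $s\notin J$ and $y\in W_J$, the element $sy\epsilon(s)$ is equal to $y$ or longer than $y$. So $w\in C_{\min}$ by 1.2(i). Let $\gamma\in\underline D$ contain the class $\Phi_L(C')\subset L\delta$. Clearly $\gamma\in\Sigma_w$.

Let $g\in D_w$ be unipotent. The sum of the fundamental coweights outside $J$ is fixed by $\delta$. It contracts $g$ to a unipotent element $g_0$ of $(B\cap L)\dot w\delta(B\cap L)$. The closure of the $L$-class of $g_0$ contains $\Phi_L(C')$, so the closure of the class of $g$ contains $\gamma$. This proves 1.3(a), with $\Phi(C)=\gamma$.

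Now let $g\in D$ be any unipotent element. A generic cocharacter of a maximal torus of $Z(g)$ defines a parabolic subgroup and a Levi subgroup $L$ of it, both normalized by $g$. After conjugation they are standard. Then $g\in L\delta$, and $g$ is distinguished there. So its $L$-class is some $\Phi_L(C')$ with $C'$ elliptic, and 1.3(c) follows.

**1.6.** If $G^0$ is a product of two $\delta$-stable subgroups, all the objects in 1.3 are products. So let $G^0=G_1^m$, with $G_1$ simple, $m$ a power of $p$, and $\delta(x_1,\dots,x_m)=(\delta_1x_m,x_1,\dots,x_{m-1})$.

The map $g\mapsto g^m|_{G_1}$ from $D$ to $G_1\delta_1$ is a trivial principal bundle for the conjugation action of the last $m-1$ factors. So it identifies the unipotent classes, their closure order and their centralizers. The analogous map on Weyl groups identifies the twisted classes and does not increase length. Hence each $C_{\min}$ contains an element $(w_1,1,\dots,1)$ with $w_1$ of minimal length in its class. The cell of this element maps onto the cell of $w_1$, and it is elliptic exactly when $w_1$ is.

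We are reduced to $G^0$ simple. The case $\delta=1$ is known. It remains to prove the elliptic part in the following cases:

(a) type $A_{n-1}$ ($n\ge3$) or $D_n$ ($n\ge4$), with $\delta$ of order $p=2$;

(b) type $E_6$ with $\delta$ of order $p=2$, or type $D_4$ with $\delta$ of order $p=3$.

## 2. Semistable elements

**2.1.** Let $R$ be a root system spanning a rational vector space $V$, with an $\operatorname{Aut}(R)$-invariant inner product. Let $\sigma\in\operatorname{Aut}(R)$ fix no nonzero vector. For regular $\mu\in V$ put
$$N(\mu)=\{\beta\in R:(\beta,\mu)>0>(\beta,\sigma\mu)\}.$$
Then $|N(\mu)|$ is the length of $\sigma$ relative to the chamber of $\mu$. Changing the chamber amounts to conjugating $\sigma$ by $W$.

For $\beta\in R$, let $d(\beta)$ be the largest $d$ such that $\beta$ has a nonzero component in $\ker\varphi_d(\sigma)$.

**Lemma 2.2.** (a) *For every regular $\mu$, and every $\sigma$-orbit $\Omega$ of a root $\beta$, we have $|N(\mu)\cap\Omega|\ge|\Omega|/d(\beta)$.*

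(b) *There is a regular $\mu$ such that:*

(i) *equality holds in (a) for every $\Omega$;*

(ii) *$\lambda=(1-\sigma^{-1})^{-1}\mu$ satisfies $(\beta,\lambda)>0$ for all $\beta\in N(\mu)$;*

(iii) *$\mu$ is not orthogonal to any nonzero fixed space $V^\Gamma$, where $\Gamma$ is a subgroup of $\operatorname{Aut}(R)$.*

*Proof.* The cyclic sequence $a_i=(\beta,\sigma^i\mu)$, $i\bmod|\Omega|$, has $2|N(\mu)\cap\Omega|$ changes of sign. Taking successive differences cannot lower the number of sign changes of a cyclic sequence. So this number is not lowered when $\mu$ is replaced by $A\mu$, where $A=(1-\sigma)(1-\sigma^{-1})$.

Let $V_\theta\subset V_{\mathbf R}$ be the subspace where $\sigma$ has eigenvalues $e^{\pm\sqrt{-1}\theta}$, $0<\theta\le\pi$. On it $A=2-2\cos\theta$. Since $\beta$ is rational, the least $\theta$ with $\beta\not\perp V_\theta$ is $\theta(\beta)=2\pi/d(\beta)$.

In any given chamber choose a rational $\mu_0$, with components $\mu_\theta$, which satisfies (iii) and has $(\beta,\mu_{\theta(\beta)})\ne0$ for all $\beta$. Put $\mu=A^{-j}\mu_0$ with $j$ large. Then $(\beta,\sigma^i\mu)$ has the sign of $(\beta,\sigma^i\mu_{\theta(\beta)})$. This has the form $c\cos(i\theta(\beta)+c')$, which passes from positive to negative once every $d(\beta)$ steps. So (i) holds. By the first paragraph, (a) holds for $\mu_0$, hence for its whole chamber.

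We have $\lambda=A^{-j-1}(1-\sigma)\mu_0$. For $\beta\in N(\mu)$, the leading term of $(\beta,\lambda)$ is a positive multiple of $(\beta,(1-\sigma)\mu_{\theta(\beta)})>0$. This gives (ii). If $(v,\mu_0)\ne0$, then $j\mapsto(v,A^{-j}\mu_0)$ is a nonzero real exponential sum, which has finitely many zeros. This gives (iii). ∎

**2.3.** In §2 and §3 we regard $G^0,B,U,T,\delta,D$ and the cells $D_y$ as defined over $\mathbf Z$. We take points in algebraically closed fields of any characteristic. The Lie algebras of $G^0,B,U,T$ are $\mathfrak g,\mathfrak b,\mathfrak n,\mathfrak t$.

Let $C$ be elliptic. By 2.2 we can choose $w\in C_{\min}$ and a dominant $\mu$ satisfying 2.2(b) for $\sigma=w\delta$. We have
$$l(w)=\sum_{\beta\in R}1/d(\beta).$$
After scaling, $\lambda$ and $\mu$ are characters of $T$. We fix such a pair $(w,\mu)$ for each $C$, the same in all characteristics. Let $\dot\sigma\in D(\mathbf Z)$ normalize $T$ and represent $\sigma$.

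Call $g\in D$ *semistable* if $\langle\mu,\nu\rangle\le0$ for every cocharacter $\nu$ of $T$ such that $\lim_{t\to0}\nu(t)bgb^{-1}\nu(t)^{-1}$ exists for some $b\in B$.

Let $Y\subset D$ be closed and stable under $B$-conjugation. A regular function $f$ on $Y$ has *degree* $m$ if $f(bhb^{-1})=\mu(b)^{-m}f(h)$. Evaluating $f$ along the curve in the definition shows:

(a) *If $f$ has positive degree and $f(g)\ne0$, then $g$ is semistable.*

Next we show:

(b) *There is a function of degree $1$ on $\overline{D_w}$ with no zeros in $D_w$. In particular every element of $D_w$ is semistable.*

Put $\Delta(ut\dot\sigma u')=\lambda(t)^{-1}$ for $u,u'\in U$, $t\in T$. This function on $D_w$ has degree $1$, since $\lambda-\sigma^{-1}\lambda=\mu$. The variety $\overline{D_w}$ is normal, as Schubert varieties are. Its boundary divisors are of the form $\overline{D_{s_\beta w}}$ with $\beta\in N(\mu)$. By Chevalley's formula (compare [DL, 9.6]), the order of $\Delta$ along such a divisor is $\langle\lambda,\beta^\vee\rangle$. This is positive by 2.2(ii), so $\Delta$ is regular on $\overline{D_w}$.

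**Proposition 2.4.** *Let $y\in W$ and let $g\in D_y$ be semistable.*

(a) *The conjugation map $G^0\times D_y\to D$ is smooth at $(1,g)$.*

(b) *$\dim Z(g)\le l(y)$.*

(c) *For every scalar $\zeta\neq0$,*
$$\dim\ker(g-\zeta\,|\,\mathfrak g)\le l(y)+\dim\ker(y\delta-\zeta\,|\,\mathfrak t).$$

*Proof.* We first show:

$(*)$ *$g$ has no eigenvector in $\mathfrak n$, and none in $\mathfrak b^\perp\subset\mathfrak g^*$.*

Let $\xi$ be such an eigenvector. All its weights are positive roots, so $\xi$ is unstable. By Kempf's theorem [K, Theorem 3.4], the primitive cocharacters which destabilize $\xi$ optimally define a single parabolic subgroup $P$. They form one orbit under its unipotent radical $U_P$, and each maximal torus of $P$ contains one of them.

Since $B\cap P$ contains a maximal torus of $G^0$, after conjugating $g$ and $\xi$ by $B$ we may assume that an optimal $\nu$ lies in $T$. Then $\nu$ is a positive multiple of the point nearest $0$ in the convex hull of the weights of $\xi$. Hence $\langle\mu,\nu\rangle>0$.

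On the other hand, $g$ preserves the line through $\xi$ and the norm on cocharacters. So $g\nu g^{-1}=u\nu u^{-1}$ for some $u\in U_P$. Then $u^{-1}g$ commutes with $\nu$, and $\nu(t)g\nu(t)^{-1}$ has a limit. This contradicts semistability and proves $(*)$.

By duality, $(*)$ gives $(g-\zeta)\mathfrak g+\mathfrak b=\mathfrak g$. For $\zeta=1$ this implies (a).

It also shows that the space $\{X\in\mathfrak g:(g-\zeta)X\in\mathfrak b+g\mathfrak b\}$ has dimension $\dim(\mathfrak b+g\mathfrak b)=\dim\mathfrak b+l(y)$. This space contains both $\mathfrak b$ and $\ker(g-\zeta)$. By $(*)$, the intersection $\mathfrak b\cap\ker(g-\zeta)$ injects into $\mathfrak b/\mathfrak n=\mathfrak t$. Writing $g\in UT\dot y\delta U$, we see that its image is killed by $y\delta-\zeta$. This proves (c).

By (a), the variety $\{x\in G^0:x^{-1}gx\in D_y\}$ has dimension $\dim B+l(y)$ at $1$. It contains $Z(g)^0B$. So for (b) it suffices to show that $Q=(Z(g)\cap B)^0$ is trivial.

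By $(*)$, the unipotent radical of $Q$ is trivial, so after $B$-conjugation $Q\subset T$. Let $L$ be the centralizer of $Q$ in $G^0$. As $g$ normalizes $L$, we can write $g=xn$ with $x\in L$ and $n$ normalizing $T$. Let $\Gamma\subset\operatorname{Aut}(R)$ be generated by the Weyl group of $L$ and the image of $n$. Every cocharacter $\nu$ fixed by $\Gamma$ commutes with $g$. Semistability, applied to $\pm\nu$, gives $\langle\mu,\nu\rangle=0$. By 2.2(iii), $V^\Gamma=0$. Since $\Gamma$ fixes the cocharacters of $Q$, we get $Q=1$. ∎

**2.5.** For each prime $r$ fix a valuation ring $O_r$ of $\bar{\mathbf Q}$ with residue field $\bar F_r$. For a class $\mathfrak c\subset D(\bar{\mathbf Q})$, let $\mathfrak c_r\subset D(\bar F_r)$ be the special fibre of its closure over $O_r$. By semicontinuity, $\dim Z(h)\ge\operatorname{codim}\mathfrak c$ for all $h\in\mathfrak c_r$.

**Proposition.** *Assume that $\operatorname{codim}\mathfrak c\ge l(w)$ and $\mathfrak c_r\ne\emptyset$. Then $\mathfrak c$ meets $D_w$ if and only if $\mathfrak c_r$ meets $D_w$.*

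*Proof.* We work over $O=O_r\cap F$, where $F$ is a large number field. Let $\varpi$ be a uniformizer of $O$.

By 2.3(b) and 2.4(a), the map $G^0\times D_w\to D$ is smooth on geometric fibres, hence smooth over $O$. So its image is open. If this image meets $\mathfrak c_r$, it therefore meets $\mathfrak c$.

Conversely, let $g\in\mathfrak c\cap D_w(F)$. Let $Y$ be the closure over $O$ of the $B$-conjugacy class of $g$. The map $G^0\times^BY\to D$ is projective and its image is the closure of $\mathfrak c$. So $Y$ has nonempty special fibre.

Let $\mathcal R_m\subset O[Y]$ consist of the functions of degree $m$. The ring $\mathcal R=\bigoplus_{m\ge0}\mathcal R_m$ is the ring of $G^0$-invariants in the section ring of the ample line bundle defined by $\mu$ on $G^0\times^BY$. It is finitely generated over $O$, by Seshadri's theorem on invariants of reductive group schemes [Se, Theorem 2].

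Evaluation at $g$ embeds each $\mathcal R_m$ in $F$. We have $\mathcal R_0=O$, since $\varpi$ is not invertible on $Y$. We have $\mathcal R_1\ne0$ by 2.3(b). Hence there are $m>0$ and $f\neq0$ such that $\mathcal R_{mj}=Of^j$ for all $j$.

If $f$ vanished on the special fibre of $Y$, some $f^j/\varpi$ would lie in $O[Y]$, hence in $\mathcal R_{mj}$, which is absurd. So $f(h)\ne0$ for some $h\in Y(\bar F_r)\subset\mathfrak c_r$. By 2.3(a), $h$ is semistable. It lies in $D_y$ for some $y\le w$ in the Bruhat order. By 2.4(b),
$$l(w)\le\dim Z(h)\le l(y).$$
So $y=w$. ∎

## 3. The exceptional cases

**3.1.** In this section we are in case 1.6(b). We quote the following from [Sp] (for $E_6$ see pp. 161 and 250).

(a) For $E_6$, the classes in $\underline D$ have codimensions
$$4,6,8,10,10,12,14,16,16,18,22,22,24,28,30,36,52.$$
The distinguished ones have codimensions $4,6,8,12$. A class whose codimension is one of $4,6,8,12,14,16,18,36$ lies in the closure of every class of smaller codimension.

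(b) For $D_4$, the classes have codimensions $2,4,6,8,14$ and are totally ordered. The distinguished ones have codimensions $2,4$.

**3.2.** The elliptic classes are determined by the characteristic polynomial of $\sigma$, and are listed below (see [GKP]). For $E_6$, the elements $-\sigma$ are those of $W$ with no eigenvalue $-1$. We write $m$ for the order of $\sigma$, and $m'$ for the number of roots with $d(\beta)<m$. The lengths agree with the formula in 2.3.

| $E_6$ | $\varphi_{18}$ | $\varphi_6\varphi_{12}$ | $\varphi_2^2\varphi_{10}$ | $\varphi_6^3$ | $\varphi_2^2\varphi_6^2$ | $\varphi_2^4\varphi_6$ | $\varphi_3^2\varphi_6$ | $\varphi_2^2\varphi_4^2$ | $\varphi_2^6$ |
|---|---|---|---|---|---|---|---|---|---|
| $m'$ | 0 | 0 | 2 | 0 | 6 | 12 | 24 | 0 | 0 |
| $l(w)$ | 4 | 6 | 8 | 12 | 14 | 16 | 16 | 18 | 36 |

| $D_4$ | $\varphi_{12}$ | $\varphi_6^2$ | $\varphi_2^2\varphi_6$ | $\varphi_3^2$ |
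|---|---|---|---|---|
| $m'$ | 0 | 0 | 6 | 0 |
| $l(w)$ | 2 | 4 | 6 | 8 |

In each polynomial the indices are totally ordered by divisibility. So the orbit of $\beta$ has exactly $d(\beta)$ elements, and $l(w)$ is the number of $\sigma$-orbits on $R$. We show:

(a) *$\dot\sigma^{d(\beta)}$ fixes the root vector $e_\beta$, for every $\beta$. In particular $\dot\sigma^m=1$.*

We work over $\bar{\mathbf Q}$, where all lifts of $\sigma$ are $T$-conjugate. Suppose that $\sigma^j\beta=-\beta$ with $2j=d(\beta)$. Then $\dot\sigma^j$ sends $e_\beta,e_{-\beta}$ to $ce_{-\beta},c^{-1}e_\beta$ for some $c$, and the assertion holds for $\beta$. This settles every $\sigma$ having $-1$ as a power. Four classes remain.

For $\varphi_6\varphi_{12}$, $\varphi_3^2$ and $\varphi_3^2\varphi_6$, the group $T^\sigma$ has odd order $\det(1-\sigma)$. It contains $\dot\sigma^m$, which lies in the $2$-group $T(\mathbf Z)$. So $\dot\sigma^m=1$. This settles the first two of these classes. It also settles $\varphi_2^2\varphi_4^2$, which is the cube of the first.

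For $\varphi_3^2\varphi_6$, the element $\dot\sigma^3$ is an outer involution. Its fixed space in $\mathfrak g$ has dimension $4+24+3j$, where $j$ counts those of the eight orbits of size $3$ on which it acts trivially. The two classes of outer involutions of $E_6$ have centralizers of types $F_4$ and $C_4$, of dimensions $52$ and $36$. So $j=8$. This proves (a).

Thus $\dot\sigma$ cyclically permutes suitable root vectors in each orbit. In every characteristic we get
$$\dim\ker(\dot\sigma-\zeta\,|\,\mathfrak g)=\#\{\Omega:\zeta^{|\Omega|}=1\}+\dim\ker(\sigma-\zeta\,|\,\mathfrak t).\tag{b}$$
Hence $\dim Z(\dot\sigma)=l(w)$ in characteristic $0$. By semicontinuity, $\dim Z(\dot\sigma)\ge l(w)$ in all characteristics.

**3.3.** We show:

(a) *$\Sigma_w$ contains a class $\gamma_w$ of codimension $l(w)$.*

Write $m=p^ar^b$ with $r\ne p$ prime. We take $r\in\{3,5\}$ for $E_6$ and $r=2$ for $D_4$. Write $\dot\sigma=st$, where $s\in D$ and $t\in G^0$ are the $p$-part and the $r$-part. Bars will denote reduction to $\bar F_r$.

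The identity component $K$ of the centralizer of $s$ is a split reductive group over $O_r$. Its simple factors are classical or $F_4$ in the case of $E_6$, and of type $A$ or $G_2$ in the case of $D_4$ (see [Kac, 8.6]). The unipotent element $\bar t$ lies in $K$. Indeed, its unique unipotent lift to the simply connected cover is fixed by $\bar s$, and the fixed group there is connected [St, 8.2].

For these types, $K$ has as many unipotent classes over $\bar F_r$ as over $\bar{\mathbf Q}$: either $r$ is good, or we have $F_4$ with $r=3$ or $G_2$ with $r=2$ (see [Sp]). We now use [CP, Theorem 5.2]. In every characteristic, the unipotent variety of $K$ is partitioned into nonempty conjugation-stable pieces indexed by the Dynkin cocharacters $x$. The piece of $x$ is dense in the image of $K\times^{P_x}U_{x,\ge2}\to K$, and has dimension $\dim K/P_x+\dim U_{x,\ge2}$. Here $P_x$ is the parabolic subgroup of $x$, and $U_{x,\ge2}$ is generated by the root subgroups of weight at least $2$. By counting, each piece over $\bar F_r$ is a single class.

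Let $x$ correspond to the class of $\bar t$. Choose $u\in U_{x,\ge2}(O_r)$ with $\bar u$ conjugate to $\bar t$ in $K$. Let $\mathfrak c(w)$ be the class of $su$ in $D(\bar{\mathbf Q})$. The $K$-class of $u$ has dimension at most $\dim K/P_x+\dim U_{x,\ge2}$. Therefore
$$\operatorname{codim}\mathfrak c(w)=\dim Z_K(u)\ge\dim Z_K(\bar t)=\dim Z(\bar s\bar t)\ge l(w).$$
Also $\mathfrak c(w)_r$ contains $\bar s\bar t\in D_w$. By 2.5, $\mathfrak c(w)$ meets $D_w$.

We now reduce at $p$. The element $su$ normalizes a Borel subgroup [St, 7.2]. So it is conjugate to some $u_1t_1\delta$ with $u_1\in U$ and $t_1\in(T^\delta)^0$. As $(su)^{p^a}$ is unipotent, $t_1$ has finite order and so is integral. Conjugating by a suitable value of a $\delta$-fixed regular dominant cocharacter makes $u_1$ integral at $p$. So $\mathfrak c(w)_p\ne\emptyset$.

The condition that $g^{p^a}$ be unipotent is closed. So $\mathfrak c(w)_p$ consists of unipotent elements. By 2.5 it contains an element of $D_w$. The class $\gamma_w$ of this element has codimension at least $l(w)$, and exactly $l(w)$ by 2.4(b). This proves (a).

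**3.4.** For $E_6$ there are two elliptic classes of length $16$. Let $w,w'$ be their chosen elements, in either order, and put $\sigma=w\delta$, $\sigma'=w'\delta$. We show:

(a) *$\gamma_{w'}\notin\Sigma_w$.*

Use the notation of 3.3 for $w'$. Here $r=3$, the element $s$ is an involution, and its full centralizer is the connected group $K$, of type $F_4$ or $C_4$. We first check:

(b) *$\mathfrak c(w')_3$ lies in the closure of the class of $\dot\sigma'$ in $D(\bar F_3)$.*

Any point of $\mathfrak c(w')_3$ is the reduction of some $h\in\mathfrak c(w')\cap D(O_3)$. Let $h=s_1u_1$ be its Jordan decomposition. In a faithful representation, $u_1=\sum_j\binom{1/2}{j}(h^2-1)^j$. So $u_1$ and $s_1$ are integral.

The involutions $\bar s_1$ and $\bar s$ have fixed spaces of the same dimension in $\mathfrak g$, so they are conjugate. The scheme of elements conjugating $s_1$ to $s$ is smooth, because $2$ is invertible. By Hensel's lemma we may assume $s_1=s$. Then $u_1\in K(O_3)$ is conjugate to $u$ in $K(\bar{\mathbf Q})$. The map $K\times^{P_x}U_{x,\ge2}\to K$ is proper, so $\bar u_1$ lies in its image over $\bar F_3$. That image is the closure of the class of $\bar t$. This proves (b).

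Suppose now that $\gamma_{w'}$ meets $D_w$. By 2.5 at the prime $2$, $\mathfrak c(w')$ meets $D_w$. By 2.5 at the prime $3$, some $h\in\mathfrak c(w')_3$ lies in $D_w$. By (b), each eigenspace of $h$ in $\mathfrak g$ is at least as large as the corresponding one of $\dot\sigma'$. Compare 3.2(b) with 2.4(c). If $\zeta^{|\Omega|}=1$ for all sixteen $\sigma'$-orbits $\Omega$, we obtain, in characteristic $3$,
$$\dim\ker(\sigma'-\zeta\,|\,\mathfrak t)\le\dim\ker(\sigma-\zeta\,|\,\mathfrak t).$$

If $\sigma'$ has polynomial $\varphi_3^2\varphi_6$, take $\zeta=1$. The left side is positive, as $\det(1-\sigma')=9$. The right side is $0$, as $\det(1-\sigma)=16$.

If $\sigma'$ has polynomial $\varphi_2^4\varphi_6$, its orbits have even size, and we take $\zeta=-1$. The left side is at least $4$. The right side is at most $2$, as $\varphi_3^2\varphi_6\equiv(X-1)^4(X+1)^2 \pmod 3$.

Both cases are contradictory, which proves (a).

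**3.5.** By 2.3(b) and 2.4(b), every class in $\Sigma_w$ has codimension at most $l(w)$. By 3.1, 3.3 and 3.4, $\gamma_w$ is the only one of codimension $l(w)$. By 3.1 it lies in the closure of all the others. So $\Phi(C)=\gamma_w$.

The classes $\gamma_w$ are distinct, by their codimensions and by 3.4. They include the distinguished classes, by 3.1 and 3.2. This proves the elliptic part in case 1.6(b).

## 4. The classical cases

**4.1.** Let $p=2$. Let $M=E\oplus E^*$, with $\dim E=n$, carry its standard symplectic form $\langle\ ,\ \rangle$, and put $H=Sp(M)$. By 1.4, case 1.6(a) is equivalent to the following two cases, with $D=G-G^0$:

(O) $G\subset H$ is the orthogonal group of the quadratic form $(x,\xi)\mapsto\xi(x)$;

(A) $G\subset H$ is the stabilizer of the unordered pair $\{E,E^*\}$, so that $G^0=GL(E)$.

In both cases $G^0$ contains the diagonal torus $T$ of $H$, and its roots form a subsystem of the root system $R$ of $H$.

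The Weyl group of $H$ consists of the signed permutations. Its elliptic classes correspond to the partitions $\alpha$ of $n$, which record the lengths of the negative cycles. The coset $N_D(T)/T$ consists of the elements with an odd number of sign changes in case (O), and of the negatives of permutations in case (A). So the elliptic $\epsilon$-classes $C_\alpha$ correspond to the $\alpha$ with an odd number of parts in case (O), and to the $\alpha$ with all parts odd in case (A).

**4.2.** We recall the classification of unipotent classes [Sp, I.2 and II.8.2]; it is restated in [AHN, §2]. A class is determined by a partition $\kappa$ and a function $e$.

For $H$, and for $D$ in case (O), $\kappa$ is the Jordan type of $g$ on $M$. For an even part $i$ of $\kappa$, put $e(i)=1$ if $x\mapsto\langle(g-1)^{i-1}x,x\rangle$ is nonzero on $\ker(g-1)^i$, and $e(i)=0$ otherwise.

For $D$ in case (A), $\kappa$ is the Jordan type of $g^2$ on $E$. For an odd part $i$ of $\kappa$, put $e(i)=1$ if $x\mapsto\langle g(g^2-1)^{i-1}x,x\rangle$ is nonzero on $E\cap\ker(g^2-1)^i$, and $e(i)=0$ otherwise.

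For all other $i$ put $e(i)=-1$. Let $\kappa^*$ be the dual partition and put $\Lambda_i=\kappa^*_1+\dots+\kappa^*_i$. In each of the three cases, $(\kappa,e)\le(\kappa',e')$ if and only if for all $i\ge1$:

(1) $\Lambda_i\ge\Lambda'_i$;

(2) if $\Lambda_i=\Lambda'_i$ and $e(i)=1$, then $e'(i)=1$;

(3) if $\Lambda_i=\Lambda'_i$ and $\kappa^*_{i+1}-\kappa'^*_{i+1}$ is odd, then $e'(i)\ne0$.

A distinguished class in $D$ has $e(i)=1$ for every part $i$ of $\kappa$ (see [Sp]). We show:

(a) *Let $g,g'\in D$ be unipotent. If $g$ lies in the closure of the $H$-class of $g'$, then it lies in the closure of the $G^0$-class of $g'$.*

In case (O) the invariants and the criterion are the same for $D$ and $H$. In case (A), let $g$ have invariants $(\kappa,e)$ in $D$ and $(\tilde\kappa,\tilde e)$ in $H$. As $M=E\oplus gE$ and $X^2-1=(X-1)^2$, the parts of $\tilde\kappa$ are twice those of $\kappa$. So $\tilde\Lambda_{2i}=2\Lambda_i$ and $\tilde\kappa^*_{2i+1}=\kappa^*_{i+1}$.

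Consider the function $x\mapsto\langle(g-1)^{2i-1}x,x\rangle$ on $\ker(g-1)^{2i}$. It is $g$-invariant. It is also additive, because the adjoint of $g-1$ is $g^{-1}(g-1)$, which makes the two cross terms equal. So it is nonzero exactly when it is nonzero on the part of this kernel in $E$. There it equals $\langle g(g^2-1)^{i-1}x,x\rangle$, since $E$ is isotropic. Hence $\tilde e(2i)=e(i)$ for odd $i$.

Thus conditions (1)–(3) for $H$ at $2i$ imply conditions (1)–(3) for $D$ at $i$. (For even $i$, conditions (2) and (3) for $D$ hold automatically.) This proves (a).

**4.3.** For the connected group $H$, Theorem 1.3(a) has the following explicit form [LX, Theorem 1.3].

(a) *The least unipotent class meeting the cell of a minimal length element of elliptic type $\alpha$ is the class $\gamma_\alpha^H$ with Jordan blocks $2\alpha_j$ and with $e(2\alpha_j)=1$ for all $j$.*

Let $\sigma\in N_D(T)/T$ have type $\alpha$, and let $\dot\sigma\in D$ be a lift. Choose $\mu$ as in 2.2(b) for the root system $R$ of $H$. Let $B_H\supset T$ be the Borel subgroup of $H$ for which $\mu$ is dominant, and put $B=B_H\cap G^0$.

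Since 2.2(a) and 2.2(b)(i) hold orbit by orbit, $\sigma$ has minimal length relative to $\mu$ in $R$ and in every $\sigma$-stable subsystem of $R$. So $\Sigma_{C_\alpha}$ consists of the unipotent classes which meet $B\dot\sigma B$. As $B\dot\sigma B\subset B_H\dot\sigma B_H$, (a) gives:

(b) *For every class in $\Sigma_{C_\alpha}$, the $H$-class containing it has $\gamma^H_\alpha$ in its closure.*

We show:

(c) *$B\dot\sigma B$ meets $\gamma_\alpha^H$.*

The cycles of $\sigma$ give an orthogonal decomposition $M=\bigoplus M_j$, with $\dim M_j=2\alpha_j$, and $\dot\sigma=\bigoplus\dot\sigma_j$. Let $G_j\subset Sp(M_j)$ be the analogue of $G$, with Borel subgroup $B_j=B\cap G_j^0$. Then $\dot\sigma_j\notin G_j^0$.

Choose a unipotent $\delta_j\in G_j-G_j^0$ normalizing $B_j$ and its diagonal torus. Let $U_j^-$ be the unipotent radical of the opposite Borel subgroup. It meets every Bruhat cell of $G_j^0$. So $U_j^-\delta_j$, which consists of unipotent elements, contains some $g_j\in B_j\dot\sigma_jB_j$.

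Apply (a) to $Sp(M_j)$ and the partition with one part. It shows that $g_j$ has a single Jordan block, for which automatically $e(2\alpha_j)=1$. So $g=\bigoplus g_j$ lies in $\gamma_\alpha^H\cap B\dot\sigma B$. This proves (c).

**4.4.** By 4.3(b), 4.3(c) and 4.2(a), the $G^0$-class of the element $g$ just constructed is the least element $\Phi(C_\alpha)$ of $\Sigma_{C_\alpha}$. Its partition $\kappa$ is $2\alpha$ in case (O) and $\alpha$ in case (A), and $e=1$ on all parts. So $\Phi$ is injective on elliptic classes.

Finally, a distinguished class has $e=1$ on all parts. In case (A) its parts are therefore odd. In case (O) they are even, and their number is odd because the class lies outside $G^0$. In both cases the class is one of the $\Phi(C_\alpha)$.

This proves the elliptic part in case 1.6(a), and completes the proof of Theorem 1.3. ∎
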